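# A short proof of the Brown–Kujawa theorem on webs of type Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Kujawa proved that webs of type Q, modulo one of Sergeev's quasi-idempotents, present the category generated by the symmetric powers of the natural $\mathfrak q(n)$-module and their duals. We prove this from the definitions. The main observation is that the staircase quasi-idempotent is a factor of the quasi-idempotent of every shifted shape containing the staircase. No characters, classification of simple modules, or Littlewood–Richardson, Pieri or branching rules are needed.

## 1. The theorem

We work over $\mathbb C$ with the usual sign rule. Morphisms of both parities are allowed, brackets are supercommutators, and tensor products of objects are written by juxtaposition.

**Modules.** Let $V_n=\mathbb C^n\otimes\mathbb C^{1|1}$, with even basis vectors $v_1,\dots,v_n$. The odd operators
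$$c=\begin{pmatrix}0&-\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix},\qquad d=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
act on the second factor. The supercommutant of $c$ is $\mathfrak q(n)$. It has a basis consisting of the matrix units $E_{ab}$ of the first factor and the elements $\bar E_{ab}=E_{ab}d$.

Let $\mathbf{Mod}_S$ be the full subcategory of $\mathfrak q(n)$-supermodules whose objects are tensor products of the $S^a(V_n)$. Let $\mathbf{Mod}_{S,S^*}$ also allow the factors $S^a(V_n)^*$.

**Upward webs.** The strict monoidal supercategory of upward webs is generated by objects $\uparrow_a$ for $a\ge1$ and by

- even merges $m_{a,b}:\uparrow_a\uparrow_b\to\uparrow_{a+b}$ and splits $\Delta_{a,b}:\uparrow_{a+b}\to\uparrow_a\uparrow_b$;
- odd dots $\partial_a:\uparrow_a\to\uparrow_a$.

The object $\uparrow_0$ is the unit, and a merge or split with a label $0$ is an identity. Put $c=\partial_1$ and $s=\Delta_{1,1}m_{1,1}-1$. The *rungs* with source $\uparrow_a\uparrow_b$ are
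$$L=(m_{a,1}\otimes1)(1\otimes\Delta_{1,b-1}),\qquad R=(1\otimes m_{1,b})(\Delta_{a-1,1}\otimes1).$$
Inserting a dot on the transferred strand gives $\bar L$ and $\bar R$. A subscript $i$ indicates a rung between strands $i$ and $i+1$. In algebraic notation the relations are:

- **(W1)** merges are associative and splits are coassociative;
- **(W2)** $m_{a,b}\Delta_{a,b}=\binom{a+b}{a}$;
- **(W3)** $\partial_a^2=a$;
- **(W4)** $\partial_{a+1}m_{a,1}=m_{a,1}(\partial_a\otimes1+1\otimes\partial_1)$;
- **(W5)** $(1+s)-(c\otimes c)(1+s)(c\otimes c)=2$;
- **(W6)** $[L,R]=a-b$ on $\uparrow_a\uparrow_b$;
- **(W7)** the analogue of (W4) for splits; the identities $[\bar L,R]=[L,\bar R]=\partial\otimes1-1\otimes\partial$, $[L_1,L_2]=[\bar L_1,\bar L_2]$ and $[L_1,\bar L_2]=[\bar L_1,L_2]$; and the mirror images of these and of (W4).

By (W1) there are unambiguous iterated merges $M_a:\uparrow_1^a\to\uparrow_a$ and splits $D_a:\uparrow_a\to\uparrow_1^a$. For a word $X=\uparrow_{a_1}\cdots\uparrow_{a_r}$, let $M_X$ and $D_X$ be their tensor products. By (W2),
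$$M_XD_X=X!:=a_1!\cdots a_r!.\tag{1}$$
The crossing is $\beta_{a,b}=(a!\,b!)^{-1}(M_b\otimes M_a)\,w\,(D_a\otimes D_b)$, where $w$ crosses $a$ thin strands past $b$ thin strands using $s$.

**Oriented webs.** Adjoin objects $\downarrow_a$ and even morphisms $\mathrm{coev}:\mathbf 1\to\uparrow_a\downarrow_a$ and $\mathrm{ev}:\downarrow_a\uparrow_a\to\mathbf 1$ satisfying the zigzag identities. For $f:X\uparrow_a\to\uparrow_aX$, put
$$f^\vee=(\mathrm{ev}\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes\mathrm{coev}):\ \downarrow_aX\to X\downarrow_a .$$
Adjoin inverses of the leftward crossings $\beta_{b,a}^\vee$. Finally, set the dotted bubbles $\mathrm{ev}\,(1\otimes\partial_a)(\beta_{a,a}^\vee)^{-1}\mathrm{coev}$ equal to zero.

**Sergeev's element.** The Sergeev algebra $H_k$ is generated by the symmetric group $\Sigma_k$ and odd anticommuting elements $c_1,\dots,c_k$, with $c_i^2=1$ and $wc_iw^{-1}=c_{w(i)}$. We regard $H_k$ as a subalgebra of $H_{k+1}$. Put
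$$y_i=-\sqrt{-1}\sum_{l<i}(c_l-c_i)\,(l\ i).$$

Let $\mu$ be a strict partition of $k$. Row $r$ of its shifted diagram has $\mu_r$ boxes and starts in column $r$. Number the boxes down the columns, taking the columns from left to right. Let box $i$ lie in row $r(i)$ and column $j(i)$, and let $G_\mu\subseteq\Sigma_k$ be the row stabilizer. Set
$$F_i=j(i)\big(j(i)+1\big)-y_i^2,\qquad \kappa_\mu=F_k\cdots F_1,\qquad \rho_\mu=\sum_{w\in G_\mu}w,\qquad e_\mu=\kappa_\mu\rho_\mu .$$
Up to the scalar $2^k$, this is the quasi-idempotent of [S2, §3].

Fix $n\geq1$ and write
$$\lambda=(n+1,n,\dots,1),\qquad N=(n+1)(n+2)/2,\qquad e=e_\lambda .$$
Placing $s$ and $c$ on the appropriate strands turns $e$ into an endomorphism of $\uparrow_1^N$ (Lemma 8). Let $\mathbf W_\uparrow$ and $\mathbf W_{\uparrow\downarrow}$ be the upward and oriented web categories with the additional relation $e=0$.

**The functor.** Let $\Psi$ send $\uparrow_a$ to $S^a(V_n)$ and $\downarrow_a$ to its dual. Merges and splits go to the components of the product and coproduct of $S(V_n)$. Dots go to the derivation extending $c$, and $\mathrm{ev},\mathrm{coev}$ go to the usual maps.

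**Theorem 1** (Brown–Kujawa [BK]). *For every $n\ge1$, $\Psi$ defines equivalences of symmetric monoidal supercategories*
$$\mathbf W_\uparrow\simeq\mathbf{Mod}_S,\qquad \mathbf W_{\uparrow\downarrow}\simeq\mathbf{Mod}_{S,S^*}.$$

*A note on conventions.* The arXiv text of [BK] recalls Sergeev's formula with two slips. It numbers the boxes by rows, and it uses Clifford generators of square $+1$ where Sergeev's have square $-1$. The element literally printed there acts on $v_1^{\otimes N}$ by a positive scalar, as (3) below shows. The theorem must therefore be read with Sergeev's element, as its authors intend. By Remark 6, every nonzero homogeneous element of $H_N$ killed by $\Psi$ gives the same categories.

## 2. Previous work and what is new

The only previous proof of Theorem 1 that I know is in [BK], and my description follows the arXiv text. After developing a diagram calculus, it reduces to thin strands. It then quotes the classification of simple $H_k$-modules, Sergeev's decomposition of tensor space [S1], and his results on the $e_\mu$ [S2]. To show that the single element $e$ suffices, it passes to Schur $P$-functions and constructs tableaux for Stembridge's shifted Littlewood–Richardson rule [St].

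A quantum analogue is proved in [BDK]. The general theory of [DKMZ] gives bases for upward webs, fullness, and faithfulness when $n$ is large relative to the objects.

The present proof makes three simplifications.

1. **The generation statement becomes an identity.** Lemma 3 shows that $e_\mu=\kappa' e\rho'$ whenever $\mu$ has more than $n$ parts. This replaces the character theory and the tableau combinatorics.
2. **Sergeev's decomposition is not needed.** One highest vector of each weight suffices. That vector and the computation showing it is nonzero are Sergeev's [S2, Theorem 3.1]. He proves that it is highest using the multiplication rule for projective Schur functions. We use a short induction instead.
3. **The diagram calculus shrinks to one lemma.** A single recursion gives both the braid relation and the symmetrizer formula. The identities for thick upward crossings then follow from faithfulness.

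The reduction to thin strands is as in [BK]; see also [TVW]. Lemma 4 collects classical arguments of Schur and Sergeev, which we reprove. For duals we use the composition formula of [JSV].

We assume only Maschke's theorem, the ordinary double commutant theorem, the spanning part of PBW, basic $\mathfrak{sl}_2$-theory, the simplicity of Clifford superalgebras, and the calculus of duals and traces in symmetric monoidal categories.

Relations (W7) enter only in checking that $\Psi$ exists. They may be omitted, or replaced by any relations that $\Psi$ satisfies.

## 3. The kernel on tensor space

The algebra $H_k$ acts on $V_n^{\otimes k}$, with $\Sigma_k$ acting by signed place permutations and $c_i$ acting as $c$ on factor $i$. This action supercommutes with $\mathfrak q(n)$.

**Proposition 2.** *The map $\psi:H_k\to\operatorname{End}_{\mathfrak q(n)}(V_n^{\otimes k})$ is onto. Its kernel is $0$ if $k<N$ and $H_keH_k$ if $k\ge N$.*

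**Lemma 3.** *If the strict partition $\mu$ of $k$ has more than $n$ parts, then $k\geq N$ and $e_\mu\in H_keH_k$.*

*Proof.* The first $n+1$ columns of $\mu$ are the shifted diagram of $\lambda$, with the same numbering. For example, for $n=2$ and $\mu=(5,3,1)$:
$$\begin{array}{ccc|cc}1&2&4&7&9\\ &3&5&8&\\ &&6&&\end{array}$$
Thus $\kappa_\mu=\kappa'\kappa_\lambda$, where $\kappa'=F_k\cdots F_{N+1}$. Also $G_\lambda\subseteq G_\mu$, so $\rho_\mu=\rho_\lambda\rho'$, where $\rho'$ is a sum of coset representatives. Hence $e_\mu=\kappa'e\rho'$. ∎

We now let the rank vary. Write $V=V_p$, $\mathfrak q=\mathfrak q(p)$ and $V^{(a)}=E_{aa}V$. The *raising operators* are $E_{ab}$ and $\bar E_{ab}$ with $a<b$. Let $P_\nu\subseteq V^{\otimes k}$ be the space of vectors of weight $\nu$ killed by all raising operators.

The algebra $H_k$ is semisimple, because it is spanned by the finite group generated by $\Sigma_k$ and the $c_i$.

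**Lemma 4.**

(a) *The supercommutant of $H_k$ on $V^{\otimes k}$ is the image $\mathcal U$ of $U(\mathfrak q)$. The supercommutant of $\mathcal U$ is the image of $H_k$.*

(b) *If $P_\nu\ne0$, then $\nu$ is a strict partition.*

(c) *An even central idempotent $z\in H_k$ acts on $P_\nu$ as $0$ or as $1$.*

*Proof.* (a) Regard $\mathfrak q$ as an associative algebra. The operators supercommuting with all the $c_i$ form $\mathfrak q^{\otimes k}$, so the supercommutant of $H_k$ is $(\mathfrak q^{\otimes k})^{\Sigma_k}$. For homogeneous $x_i\in\mathfrak q$, put
$$\langle x_1,\dots,x_r\rangle=\sum x_1^{(i_1)}\cdots x_r^{(i_r)},$$
summed over distinct tensor positions $i_1,\dots,i_r$. These elements span the invariants, and $\langle x\rangle$ is the action of $x\in\mathfrak q$. Moreover,
$$\langle x_1\rangle\langle x_2,\dots,x_r\rangle=\langle x_1,\dots,x_r\rangle+\sum_{j\geq2}\pm\langle x_2,\dots,x_1x_j,\dots,x_r\rangle .$$
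By induction they all lie in $\mathcal U$.

The second assertion follows from the ordinary double commutant theorem. Indeed, multiplying odd operators by the parity operator converts a commutant into a supercommutant.

(b) Let $0\neq u\in P_\nu$ and $b=a+1$. By $\mathfrak{sl}_2$-theory, $\nu_a\ge\nu_b$, and equality forces $E_{ba}u=0$. In that case $u$ is killed by $[\bar E_{ab},E_{ba}]=\bar E_{aa}-\bar E_{bb}$, and hence by its square $E_{aa}+E_{bb}$. So $\nu_a=\nu_b=0$.

(c) By (a), $z$ acts as a combination of PBW monomials of the form (lowering)(diagonal)(raising). Those with a raising factor kill $P_\nu$. Of the rest, those with a lowering factor change the weight. So $z$ acts on $P_\nu$ as a polynomial in the $\bar E_{aa}$.

On $P_\nu$ these operators anticommute, square to $\nu_a$, and vanish when $\nu_a=0$. If $P_\nu\neq0$, they therefore generate a Clifford superalgebra. This superalgebra is simple, so its only even central idempotents are $0$ and $1$. ∎

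**Lemma 5.** *Let $\mu$ be a strict partition of $k$ with at most $p$ parts, and put $v_\mu=v_{r(1)}\otimes\cdots\otimes v_{r(k)}$. Then $0\ne\kappa_\mu v_\mu\in P_\mu$.*

*Proof.* On $\mathbb C^{1|1}\otimes\mathbb C^{1|1}$, evaluation on the four basis vectors gives
$$-\sqrt{-1}\,(c_1-c_2)(1\ 2)=d\otimes1-1\otimes d .$$
The flip of $\mathbb C^p\otimes\mathbb C^p$ is $\sum E_{ab}\otimes E_{ba}$. Hence on $V^{\otimes(i-1)}\otimes V$,
$$y_i=\sum_{a,b}\Omega_{ab}\,(1\otimes E_{ba}),\qquad \Omega_{ab}=\bar E_{ab}\otimes1-E_{ab}\otimes d.\tag{2}$$
(In particular $y_i$ supercommutes with $H_{i-1}$, so the order of the factors $F_i$ is immaterial.)

Let $u\in P_\nu\subseteq V^{\otimes(i-1)}$ and $v\in V^{(r)}$. By (2), the component of $y_i^2(u\otimes v)$ in $V^{\otimes(i-1)}\otimes V^{(r)}$ is $\sum_b\Omega_{br}\Omega_{rb}(u\otimes v)$. We have
$$\Omega_{br}\Omega_{rb}=(\bar E_{br}\bar E_{rb}+E_{br}E_{rb})\otimes1+(E_{br}\bar E_{rb}-\bar E_{br}E_{rb})\otimes d .$$
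Apply this to $u\otimes v$.

- For $b>r$ the result is zero.
- For $b=r$ we get the scalar $\nu_r+\nu_r^2$.
- For $b<r$, each product may be replaced by the corresponding bracket. The first term gives $(\nu_b+\nu_r)+(\nu_b-\nu_r)=2\nu_b$. The second vanishes, since both brackets equal $\bar E_{bb}-\bar E_{rr}$.

Therefore
$$(1\otimes E_{rr})\,y_i^2(u\otimes v)=\Big(\nu_r(\nu_r+1)+2\sum_{b<r}\nu_b\Big)\,u\otimes v.\tag{3}$$
When $r=1$ the projection $1\otimes E_{11}$ may be omitted, because by (2) the operator $y_i$ preserves $P_\nu\otimes V^{(1)}$.

Define $u_0=1$ and $u_i=F_i(u_{i-1}\otimes v_{r(i)})$, so that $u_k=\kappa_\mu v_\mu$. Suppose inductively that $u=u_{i-1}$ is a nonzero vector of $P_\nu$, where $\nu$ lists the row lengths of the first $i-1$ boxes. Put $r=r(i)$ and $j=j(i)$. Because we number by columns,
$$\nu_b=j+1-b\quad(b<r),\qquad \nu_r=j-r .$$
The scalar in (3) is then twice the sum of $1,\dots,j$ with $j-r+1$ omitted. Hence
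$$(1\otimes E_{rr})u_i=2(j-r+1)\,u\otimes v_r\neq0 .$$

It remains to show that $u_i$ is killed by the raising operators. They commute with $F_i$ and send $u\otimes V^{(b)}$ into $\sum_{a<b}u\otimes V^{(a)}$. Writing $\varepsilon_b$ for the weight of $v_b$, we obtain
$$F_i(u\otimes V^{(a)})=0\ \text{ for all }a<b\quad\Longrightarrow\quad F_i(u\otimes V^{(b)})\subseteq P_{\nu+\varepsilon_b}.\tag{4}$$

We claim that $F_i$ kills $u\otimes V^{(b)}$ for every $b<r$. For $b=1$ this follows from (3), since $\nu_1=j$. For $1<b<r$, coordinates $b-1$ and $b$ of $\nu+\varepsilon_b$ are equal and positive. So $P_{\nu+\varepsilon_b}=0$ by Lemma 4(b), and the claim follows from (4) by induction on $b$. Now (4) with $b=r$ gives $u_i\in P_{\nu+\varepsilon_r}$. ∎

*Proof of Proposition 2.* Surjectivity is Lemma 4(a).

*The element $e$ lies in the kernel.* Take $p=n+1$, and let $t=t_1\otimes\cdots\otimes t_N$ with homogeneous $t_i\in V_n\subset V$. Choose $x_i\in\mathfrak q$ sending $v_{r(i)}$ to $t_i$ and every other $v_b$ to $0$. By Lemma 4(a), the operator
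$$x=\sum_{w\in\Sigma_N}w\,(x_1\otimes\cdots\otimes x_N)\,w^{-1}$$
lies in $\mathcal U$. Only $w\in G_\lambda$ contribute to $xv_\lambda$, so $xv_\lambda=\rho_\lambda t$. By Lemma 5,
$$et=\kappa_\lambda xv_\lambda=x\kappa_\lambda v_\lambda\in\mathcal U P_\lambda .$$
Lowering operators never decrease the last coordinate of a weight. By PBW, every weight of $\mathcal UP_\lambda$ therefore has last coordinate at least $\lambda_{n+1}=1$. But $et$ lies in $V_n^{\otimes N}$, where that coordinate is $0$. So $et=0$.

*It generates the kernel.* Let $K=\ker\psi$, and let $I\subseteq K$ be the ideal named in the proposition. By semisimplicity each of these ideals is generated by a unique central idempotent. Both idempotents are even, because the ideals are graded. Their difference is an even central idempotent $z\in K$ with $zI=0$. Suppose $z\ne0$.

Take $p\ge\max(k,n)$. Then $H_k$ acts faithfully on $V^{\otimes k}$, as one sees by applying it to $v_1\otimes\cdots\otimes v_k$. So $zV^{\otimes k}$ is a nonzero $\mathfrak q$-module, and it contains a nonzero vector of some $P_\mu$. By Lemma 4, $\mu$ is strict and $z$ acts as $1$ on $P_\mu$.

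Since $z$ kills $V_n^{\otimes k}$, the partition $\mu$ has more than $n$ parts. Lemma 3 gives $ze_\mu=0$. But Lemma 5 shows that $e_\mu v_\mu=|G_\mu|\,\kappa_\mu v_\mu$ is a nonzero vector of $P_\mu$. This contradiction proves $K=I$. ∎

**Remark 6.** The only strict partition of $N$ with more than $n$ parts is $\lambda$. For $k=N$, the argument just given shows that every nonzero even central idempotent in $K$ acts as $1$ on $P_\lambda\ne0$. No two of them can be orthogonal, so $K$ is generated by any one of its nonzero homogeneous elements.

## 4. Upward webs

**Lemma 7.** *The functor $\Psi$ is well defined on $\mathbf W_\uparrow$ and $\mathbf W_{\uparrow\downarrow}$, and it sends $\beta_{a,b}$ to the signed flip.*

*Proof.* The algebra $S(V_n)$ is a bialgebra generated by the primitive elements $V_n$. This gives (W1) and (W2). The derivation extending $c$ is also a coderivation, as one checks on generators. This gives (W4) and its variants. Its square is the derivation extending $c^2=1$, which gives (W3).

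The map $\Psi(s)$ is the signed flip. It anticommutes with $c\otimes c$, and $(c\otimes c)^2=-1$, so (W5) holds. Proposition 2 gives $\Psi(e)=0$.

On $S(V_n)^{\otimes r}=S(\mathbb C^r\otimes V_n)$, the rungs $L_i$ and $R_i$ act as the derivations extending $E_{i,i+1}\otimes1$ and $E_{i+1,i}\otimes1$. For dotted rungs, replace $1$ by $c$. The dot on strand $i$ extends $E_{ii}\otimes c$. Derivations are determined on generators, so the bracket relations in (W6) and (W7) follow from the multiplication of matrix units and $c^2=1$.

By (1) and naturality of the flip, $\Psi(\beta_{a,b})$ is the flip. Hence $\Psi(\beta_{a,b}^\vee)$ is also a flip and is invertible. The zigzag identities hold for the usual duality maps. A dotted bubble goes to an odd endomorphism of $\mathbb C$, which is zero. ∎

Let $s_i$ and $c_i$ also denote the webs $s$ on strands $i,i+1$ and $c$ on strand $i$ of $\uparrow_1^k$.

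**Lemma 8.** *Relations (W1)–(W6) imply that $(i\ \,i{+}1)\mapsto s_i$, $c_i\mapsto c_i$ defines a surjective homomorphism $\xi$ from $H_k$ to the algebra of upward webs $\uparrow_1^k\to\uparrow_1^k$.*

*Proof. Two strands.* Relation (W2) gives $s^2=1$ and $m_{1,1}s=m_{1,1}$, and (W3) gives $c_i^2=1$. Morphisms on disjoint strands supercommute.

Put $x=c_1+c_2$ and $g=c_1c_2$. Then $g^2=-1$ and $gx=-xg$, and (W5) says that $gs=-sg$. By (W4),
$$(1+s)\,x\,(1-s)=\Delta_{1,1}\,\partial_2\,m_{1,1}(1-s)=0 .$$
Conjugating by $g$ gives $(1-s)x(1+s)=0$, and subtracting gives $sx=xs$. Thus $s$ commutes with $c_1+c_2$ and anticommutes with $xg=c_2-c_1$. Hence $sc_1=c_2s$.

*The recursion.* On $\uparrow_a\uparrow_1$ we have
$$RL=\Delta_{a,1}m_{a,1},\qquad LR=(m_{a-1,1}\otimes1)\big(1\otimes(1+s)\big)(\Delta_{a-1,1}\otimes1).$$
So (W6) and (W2) give
$$\Delta_{a,1}m_{a,1}=1+(m_{a-1,1}\otimes1)(1\otimes s)(\Delta_{a-1,1}\otimes1).$$
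Compose on the right with $M_a\otimes1$. By induction on $a$,
$$\Delta_{a,1}M_{a+1}=(M_a\otimes1)T_a,\qquad T_a=1+s_a+s_as_{a-1}+\dots+s_a\cdots s_1 .$$
Consequently
$$D_kM_k=T_1T_2\cdots T_{k-1}.\tag{5}$$

For $k=3$ this reads $D_3M_3=(1+s_1)(1+s_2+s_2s_1)$. Relations (W1), (W2) and (W6) are invariant under left–right reflection, so also $D_3M_3=(1+s_2)(1+s_1+s_1s_2)$. Comparing the two gives $s_1s_2s_1=s_2s_1s_2$. Thus $\xi$ is a homomorphism.

*Surjectivity.* Call $f:X\to Y$ *good* if $D_YfM_X$ lies in the image of $\xi$. Identities, merges and splits are good by (W1) and (5). Dots are good because (W4) gives $\partial_aM_a=M_a(c_1+\dots+c_a)$. Linear combinations and tensor products of good morphisms are good. So are composites, since for $h:Y\to Z$ equation (1) gives
$$D_Z\,hf\,M_X=(Y!)^{-1}(D_ZhM_Y)(D_YfM_X).$$
Hence every morphism is good. Now take $X=Y=\uparrow_1^k$. ∎

*Proof of Theorem 1 for $\mathbf W_\uparrow$.* Essential surjectivity is clear. If two words have different label sums, there are no nonzero morphisms between them on either side. Indeed, webs preserve the label sum, and the identity matrix of $\mathfrak q(n)$ acts by it.

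By (1), a word with label sum $k$ is a retract of $\uparrow_1^k$. So it suffices to show that the second map in
$$H_k\xrightarrow{\ \xi\ }\operatorname{End}_{\mathbf W_\uparrow}(\uparrow_1^k)\xrightarrow{\ \Psi\ }\operatorname{End}_{\mathfrak q(n)}(V_n^{\otimes k})$$
is bijective. The composite is $\psi$. By Proposition 2 it is onto, and $\xi$ kills its kernel. Since $\xi$ is onto, the second map is bijective.

Finally, $\Psi$ is faithful and sends the crossings $\beta_{a,b}$ to flips. So these crossings define a symmetry on $\mathbf W_\uparrow$, and $\Psi$ preserves it. ∎

## 5. Duals

Call a morphism of $\mathbf W_{\uparrow\downarrow}$ *upward* if it comes from $\mathbf W_\uparrow$. We show that bending the downward ends of any morphism produces an upward one.

**Step 1: $\mathbf W_{\uparrow\downarrow}$ is symmetric.** As in [BK], define
$$\sigma_{\uparrow_a,\uparrow_b}=\beta_{a,b},\qquad \sigma_{\downarrow_a,\uparrow_b}=\beta_{b,a}^\vee,\qquad \sigma_{\uparrow_b,\downarrow_a}=(\beta_{b,a}^\vee)^{-1},\qquad \sigma_{\downarrow_a,\downarrow_b}=\beta_{a,b}^{\vee\vee}.$$
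Extend $\sigma$ to words by crossing letter by letter, so that the hexagon axioms hold. Since $\beta_{a,b}^{\vee\vee}$ is the transpose of $\beta_{a,b}$, we have $\sigma_{Y,X}\sigma_{X,Y}=1$ in all cases. Also
$$\sigma_{\downarrow_a,X}=(\sigma_{X,\uparrow_a})^\vee.\tag{6}$$
This holds for letters $X$ by definition, and then for words by the zigzag identities.

It remains to show that $\sigma_{X,-}$ is natural for each letter $X$. Naturality in the first variable then follows by inverting. The morphisms with respect to which $\sigma_{X,-}$ is natural are closed under linear combinations, composites, tensor products and inverses. So we need only check upward morphisms, $\mathrm{coev}$ and $\mathrm{ev}$.

For upward morphisms, the case $X=\uparrow_a$ is Section 4, and the case $X=\downarrow_a$ follows from it by (6). For the duality maps, (6) and the zigzag identities give
$$(\sigma_{X,\uparrow_a}\otimes1)(1\otimes\mathrm{coev})=(1\otimes\sigma_{\downarrow_a,X})(\mathrm{coev}\otimes1),$$
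$$(\mathrm{ev}\otimes1)(1\otimes\sigma_{X,\uparrow_a})=(1\otimes\mathrm{ev})(\sigma_{\downarrow_a,X}\otimes1).$$
Cancelling $\sigma_{\downarrow_a,X}$ with its inverse $\sigma_{X,\downarrow_a}$ gives the two required naturality identities.

Thus $\mathbf W_{\uparrow\downarrow}$ is symmetric with duals, and $\Psi$ preserves this structure. All structure maps are even, so the usual calculus of duals applies [KL, JSV]. In particular, a morphism $f:XA\to YA$ has a partial trace
$$\operatorname{tr}_Af=(1\otimes\mathrm{ev}\,\sigma_{A,A^*})(f\otimes1)(1\otimes\mathrm{coev}):X\to Y .$$
This trace is natural in $X$ and $Y$, is cyclic in $A$ with the sign rule, and can be taken one tensor factor at a time. It satisfies $\operatorname{tr}_A\sigma_{A,A}=1$.

**Step 2: partial traces of upward morphisms are upward.** Let $f:XA\to YA$ be upward. By (1), naturality and cyclicity, $\operatorname{tr}_Af$ is a scalar multiple of
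$$M_Y\,\operatorname{tr}(D_{YA}\,f\,M_{XA})\,D_X ,$$
where the trace is over the thin strands coming from $A$. By Lemma 8 it suffices to trace the last strand of an element of $H_{k+1}$.

That algebra is spanned by the elements $h$, $hc_{k+1}$ and $hs_kh'$ with $h,h'\in H_k$. The last has trace $hh'$. The first two have trace zero: the bubble relation says that $\operatorname{tr}(c)=0$, and cyclicity gives
$$\operatorname{tr}(1_{\uparrow_1})=\operatorname{tr}(c\,c)=-\operatorname{tr}(c\,c)=0 .$$

**Step 3: bending.** Use the symmetry to identify each word with one of the form $XY^*$, where $X$ and $Y$ are upward words. Duality gives a bijection
$$\operatorname{Hom}(X_0Y_0^*,\,X_1Y_1^*)\longrightarrow\operatorname{Hom}(X_0Y_1,\,X_1Y_0),\qquad f\mapsto f^\flat .$$
Explicitly, with $\cong$ denoting symmetries, $f^\flat$ is
$$X_0Y_1\xrightarrow{1\otimes\mathrm{coev}}X_0Y_1Y_0Y_0^*\cong X_0Y_0^*Y_1Y_0\xrightarrow{f\otimes1}X_1Y_1^*Y_1Y_0\xrightarrow{1\otimes\mathrm{ev}\otimes1}X_1Y_0 .$$

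We claim that every $f^\flat$ is upward. If $f$ is upward, then $f^\flat=f$. If $f$ is an identity, a duality map or an inverse leftward crossing, then $f^\flat$ is an identity. Up to symmetries of upward words, $(f\otimes g)^\flat$ equals $f^\flat\otimes g^\flat$.

For a composite with $g:X_1Y_1^*\to X_2Y_2^*$, the zigzag identities give the composition formula of [JSV]. It says that $(gf)^\flat$ is the partial trace over $Y_1$ of
$$X_0Y_2Y_1\cong X_0Y_1Y_2\xrightarrow{f^\flat\otimes1}X_1Y_0Y_2\cong X_1Y_2Y_0\xrightarrow{g^\flat\otimes1}X_2Y_1Y_0\cong X_2Y_0Y_1 .$$
By Step 2, this trace is upward whenever $f^\flat$ and $g^\flat$ are. The claim follows.

*Proof of Theorem 1 for $\mathbf W_{\uparrow\downarrow}$.* For upward words $X$ and $Y$, consider
$$\mathbf W_\uparrow(X,Y)\longrightarrow\mathbf W_{\uparrow\downarrow}(X,Y)\xrightarrow{\ \Psi\ }\operatorname{Hom}_{\mathfrak q(n)}(\Psi X,\Psi Y).$$
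The first map is onto by Step 3, and the composite is bijective by Section 4. So the second map is bijective. Since $\Psi$ commutes with the bijections $\flat$, it is bijective on all morphism spaces. It is essentially surjective by definition and symmetric by Step 1. ∎
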